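\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Two theorems on the relative log MMP]{A short proof of two theorems on the relative log minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
We give a short proof of Hashizume's $\R$-boundary versions of the theorems of Birkar and of Hacon--Xu on relative good minimal models. A projective bundle removes the real coefficients. An estimate of Izumi type reduces the first theorem to the second and disposes of horizontal lc centers. The $\Q$-boundary cases are not assumed.
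\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$. We give a new proof of the two main theorems of Hashizume \cite{has}.

\begin{thm}[{\cite[Theorem 1.1]{has}}]\label{thmA}
Let $\pi\colon X\to Z$ be a projective morphism between normal quasi-projective varieties. Let $B$ and $A$ be effective $\R$-divisors on $X$, with $A$ being $\R$-Cartier, such that $(X,B+A)$ is log canonical and $K_X+B+A\sim_{\R,Z}0$.

If $K_X+B$ is pseudo-effective over $Z$, then $(X,B)$ has a good minimal model over $Z$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{has}}]\label{thmB}
Let $\pi\colon X\to Z$ be as above, let $(X,\Delta)$ be a log canonical pair with real coefficients, and let $U\subset Z$ be open with $X_U=\pi^{-1}(U)$ nonempty.

If $(X_U,\Delta|_{X_U})$ has a good minimal model over $U$ and every lc center of $(X,\Delta)$ meets $X_U$, then $(X,\Delta)$ has a good minimal model over $Z$.
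\end{thm}

For $\Q$-divisors these results are due to Birkar \cite{bir} and Hacon--Xu \cite{hx}. Their proofs use log canonical rings, which are not available for real coefficients. Hashizume replaces the rings by a theory of fiber spaces of relative numerical dimension zero, built on weak semi-stable reduction and a canonical bundle formula for $\R$-divisors. He then runs one induction for each theorem. Hu \cite[Section 3]{hu} independently obtained Theorem \ref{thmA}, and Theorem \ref{thmB} when $K_X+\Delta$ is trivial over $U$.

Our proof rests on three observations.
\begin{itemize}
\item The hypothesis of Theorem \ref{thmB} passes to a pair with \emph{rational} coefficients on a projective bundle over $X$. Its log canonical ring controls a polytope of boundaries containing $\Delta$. So the real case follows from the rational case (Proposition \ref{propreal}).
\item Theorem \ref{thmA} is a corollary of Theorem \ref{thmB}, with $U=Z\setminus\pi(\Supp A)$. Indeed, by an elementary estimate (Lemma \ref{lemizumi}), the lc centers that miss $X_U$ disappear after finitely many steps of the MMP.
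\item The same estimate settles the rational case of Theorem \ref{thmB} when an lc center dominates the base of the Iitaka fibration. The remaining case is a limit of klt cases.
\end{itemize}
Thus there is only one induction, and it concerns $\Q$-boundaries. The theory of fiber spaces in \cite[Section 3]{has} is not needed, and a canonical bundle formula is present only inside the finite generation theorem for klt pairs, which we quote. The quoted theorems are stated in Subsection \ref{subsecknown}. We use no result of \cite{has}, and neither \cite[Theorem 1.1]{bir} nor \cite[Theorem 1.1]{hx}. A reader who is willing to quote the last of these can skip Subsection \ref{subsecB}, and then no induction remains.

Several ideas are borrowed. The projective bundle comes from \cite[proof of Corollary 1.1.9]{bchm}; see also \cite[Section 8]{dhp}. The use of weights of generators goes back to \cite{elmnp} and \cite{cl}. The work closest to Proposition \ref{propreal} is that of Hu and Liu \cite[Section 3]{hl}. They use such bundles and weights to extend a good Zariski decomposition, assumed for all pseudo-effective log smooth compact K\"ahler $\Q$-pairs, to real coefficients. What we add is that the bundle can be made to preserve the hypothesis of Theorem \ref{thmB}, together with a direct passage from generators to models. Lemma \ref{lemizumi} is proved by the intersection-theoretic argument for Izumi's inequality (see \cite{izumi}, \cite{bfj}); we do not know an earlier source for its two applications here. Steps \ref{stepGD}--\ref{stepscale} in Subsection \ref{subsecB} are a shortened form of the arguments of \cite[Section 6]{bir} and \cite[Section 4]{has}, and the decomposition $G+D$ there is taken from \cite{has}. Finally, the existence of good minimal models in general has recently been announced (see \cite{hjl} and the work of OpenAI cited there). That much deeper statement contains both theorems, and we do not use it.

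The common generalization of the two theorems follows at once.

\begin{cor}[{\cite[Theorem 4.1]{has}}]\label{corC}
Let $\pi\colon X\to Z$ and $U$ be as above. Let $(X,B)$ be a log canonical pair whose lc centers all meet $X_U$, with $K_X+B$ pseudo-effective over $Z$. Suppose that, for some $\R$-divisor $A\geq0$, the pair $(X_U,(B+A)|_{X_U})$ is log canonical and $(K_X+B+A)|_{X_U}\sim_{\R,U}0$. Then $(X,B)$ has a good minimal model over $Z$.
\end{cor}

Section \ref{secpre} fixes notation and recalls known results. Section \ref{secring} contains the reduction to rational coefficients and the estimate of Izumi type. The results above are proved in Section \ref{secproof}.

\section{Preliminaries}\label{secpre}

\subsection{Notations and definitions}
We follow \cite{km} and \cite{bchm}. Varieties are quasi-projective, and $\pi\colon X\to Z$ is a projective morphism of normal varieties. It is a \emph{contraction} if $\pi_*\mathcal{O}_X=\mathcal{O}_Z$. We write $a(P,X,\Delta)$ for the discrepancy. The birational transform of a divisor $D$ on $X'$ is denoted by $D_{X'}$, or by $D$ when the model is clear. For a $\Q$-divisor $L$ we put $R(X/Z,L)=\bigoplus_{k\geq0}\pi_*\mathcal{O}_X(\lfloor kL\rfloor)$. Only finite generation matters to us, so we pass freely to Veronese subrings.

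\begin{say}[Models]\label{models}
Let $(X,\Delta)$ be lc and let $X\dashrightarrow X'$ be a birational map over $Z$, with $X'$ normal and projective over $Z$. Let $\Delta'$ be $\Delta_{X'}$ plus the sum of the prime divisors on $X'$ that are exceptional over $X$. Then $(X',\Delta')$ is a \emph{weak lc model} if $K_{X'}+\Delta'$ is nef over $Z$ and $a(P,X,\Delta)\leq a(P,X',\Delta')$ for every contracted prime divisor $P\subset X$. It is a \emph{log minimal model} if moreover $X'$ is $\Q$-factorial and these inequalities are strict. It is a \emph{good minimal model} if in addition $K_{X'}+\Delta'$ is semi-ample over $Z$.

We use the following facts \cite[Remarks 2.6 and 2.7, Corollary 3.7]{bir}. For a weak lc model the inequality holds for all divisors over $X$. The log canonical divisors of two weak lc models agree on a common resolution. A pair with a weak lc model has a dlt log minimal model.

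Hence a good minimal model exists if and only if some weak lc model has semi-ample log canonical divisor, and then every weak lc model does. Moreover, a dlt blow-up does not change the weak lc models, and a weak lc model of a pair reached by steps of the MMP is a weak lc model of the original pair.
\end{say}

\begin{say}[MMP with scaling]\label{scaling}
Let $(X,\Delta)$ be $\Q$-factorial dlt. Let $C\geq0$ be such that, for some $c>0$, the pair $(X,\Delta+cC)$ is lc and $K_X+\Delta+cC$ is nef over $Z$. We write $X=X^0\dashrightarrow X^1\dashrightarrow\cdots$ for a $(K_X+\Delta)$-MMP over $Z$ with scaling of $C$, and put
\[
\lambda_i=\inf\{t\geq0\mid K_{X^i}+\Delta+tC\text{ is nef over }Z\}.
\]
If $\lambda_i>0$, then $K_{X^i}+\Delta+\lambda_iC$ vanishes on a $(K_{X^i}+\Delta)$-negative extremal ray \cite[Definition 2.4]{bir}. Over an open set $U\subset Z$, each step restricts to an isomorphism or to a step of an MMP over $U$ with the same $\lambda_i$. This is because every divisor on $X^i_U$ extends to a $\Q$-Cartier divisor on $X^i$.
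\end{say}

\begin{defn}
Given a nonempty open set $U\subset Z$, we call $(X,\Delta)$ \emph{prepared} if $\pi$ is a contraction, $(X,\Delta)$ is $\Q$-factorial dlt, $K_X+\Delta$ is semi-ample over $U$, and every lc center meets $X_U$.
\end{defn}

\subsection{Known results on models}\label{subsecknown}
We quote three theorems and recall three routine lemmas.

\begin{thm}[Finite generation]\label{thmfg}
Let $\pi$ be a contraction and let $\Delta$ be a $\Q$-divisor.
\begin{enumerate}
\item If $(X,\Delta)$ is klt, then $R(X/Z,K_X+\Delta)$ is finitely generated.
\item If $(X,\Delta)$ is dlt, its very general fiber over $Z$ has a good minimal model, and $R(X/Z,K_X+\Delta)$ is finitely generated, then $(X,\Delta)$ has a good minimal model over $Z$.
\end{enumerate}
\end{thm}

Part (1) is the relative form of \cite[Corollary 1.1.2]{bchm}. It comes from \cite[Theorem 1.2]{bchm} and the formula of Fujino--Mori \cite{fm}; see \cite[Theorem 2.1]{hx} for the relative formula. Part (2) is \cite[Theorem 2.12]{hx}, a preliminary result of that paper which extends a theorem of Lai.

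\begin{thm}[Termination, {\cite[Theorem 4.1 and Remark 2.10]{bir}}]\label{thmterm}
In the setting of \ref{scaling}, suppose that the MMP is infinite, and put $\lambda=\lim\lambda_i$.
\begin{enumerate}
\item If $C$ is ample, then $\lambda=0$.
\item If $\lambda<\lambda_i$ for all $i$, then $(X,\Delta+\lambda C)$ has no log minimal model over $Z$.
\item Suppose that $\lambda=0$ and that, for all $i$ and all components $S$ of $\lfloor\Delta_{X^i}\rfloor$, the pair $(S,\Delta_S)$ given by adjunction has a log minimal model over $Z$. Then the $i$-th step is an isomorphism near $\lfloor\Delta_{X^i}\rfloor$ for $i\gg0$.
\end{enumerate}
\end{thm}

Part (3) is special termination \cite{fuj}: the flips induce an MMP with scaling on a dlt blow-up of $S$, to which (2) applies. By (1) and (2), if a $\Q$-factorial dlt pair has a good minimal model, then any MMP with scaling of an ample divisor ends with one.

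\begin{thm}[Semi-ampleness, \cite{fg}; see {\cite[Theorem 1.7]{bir}}]\label{thmsa}
Let $Z$ be projective. Let $(X,\Delta)$ be $\Q$-factorial dlt, with $\Delta$ a $\Q$-divisor and $K_X+\Delta$ nef over $Z$. Suppose that $(K_X+\Delta)|_S$ is semi-ample over $Z$ for every component $S$ of $\lfloor\Delta\rfloor$. Suppose also that there is a $\Q$-divisor $G\geq0$ with support $\lfloor\Delta\rfloor$ such that $K_X+\Delta-tG$ is semi-ample over $Z$ for all small rational $t>0$. Then $K_X+\Delta$ is semi-ample over $Z$.
\end{thm}

\begin{lem}\label{lemprep}
A pair as in Theorem \ref{thmB} becomes prepared after Stein factorization, a dlt blow-up, and finitely many steps of the MMP over $Z$. The blow-up may be omitted if the pair is $\Q$-factorial dlt. A klt pair remains klt.
\end{lem}

\begin{proof}
After the first two operations, run an MMP with scaling of an ample divisor. As $K_X+\Delta$ is pseudo-effective over $Z$, either it ends with a log minimal model or $\lambda_i\to0$. By Theorem \ref{thmterm}(2), applied over $U$, almost all steps are isomorphisms over $U$. So $K_{X^i}+\Delta$ is eventually nef over $U$, and hence semi-ample over $U$ by \ref{models}. Discrepancies do not decrease, so all lc centers still meet the preimage of $U$.
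\end{proof}

\begin{lem}\label{lemavoid}
Let $(X,\Delta)$ be $\Q$-factorial dlt with $K_X+\Delta$ pseudo-effective over $Z$, and run an MMP over $Z$ with scaling of an ample divisor $H$. Let $x\in X^j$ be a point, not necessarily closed, at which all later steps are isomorphisms. Then for every small $t>0$ there is an effective divisor $E\sim_{\R,Z}K_{X^j}+\Delta+tH$ with $x\notin\Supp E$.
\end{lem}

\begin{proof}
Let $i\geq j$ be the first index with $\lambda_i\leq t$. For small $t$, all steps up to $X^i$ are $(K_X+\Delta+tH)$-negative, and this divisor is nef over $Z$ on $X^i$. Since $\Delta+tH$ is $\R$-linearly equivalent on $X$ to a big klt boundary, $K_{X^i}+\Delta+tH$ is semi-ample over $Z$ \cite[Corollary 3.9.2]{bchm}. Choose an effective representative avoiding the image of $x$. By negativity of the steps, the corresponding representative on $X^j$ is effective, and the two agree near $x$.
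\end{proof}

\begin{lem}[cf.~{\cite[Lemma 2.6]{hx}}]\label{lemtriv}
Let $(X,\Theta)$ be $\Q$-factorial dlt and let $N$ be a $\Q$-divisor that is nef over $Z$. For small $\epsilon>0$, every step of an MMP over $Z$ for $(1-\epsilon)N+\epsilon(K_X+\Theta)$ is $N$-trivial and $(K_X+\Theta)$-negative.
\end{lem}

\begin{proof}
Let $kN$ be Cartier and take $\epsilon<1/(1+2k\dim X)$. The first ray is $(K_X+\Theta)$-negative, so it contains a curve $\ell$ with $-(K_X+\Theta)\cdot\ell\leq2\dim X$. Then $N\cdot\ell<1/k$, so $N\cdot\ell=0$. By the contraction theorem $kN$ remains Cartier and nef after the step, and the argument repeats.
\end{proof}

\section{Adjoint rings and divisors on fiber spaces}\label{secring}

We first reduce Theorem \ref{thmB} to rational coefficients. Then we prove the estimate of Izumi type.

Let $\pi\colon X\to Z$ be a contraction with $X$ being $\Q$-factorial, and let $\Delta_0,\dots,\Delta_r$ be $\Q$-boundaries with $(X,\Delta_j)$ lc. For a rational number $0\leq\delta<1$ put
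\[
\Sigma_\delta=\Bigl\{w\in\R^{r+1}\Bigm|\sum w_j=1,\ w_j\geq\delta\Bigr\},\qquad \Delta(w)=\sum w_j\Delta_j .
\]
Fix $m\geq2$ such that $mK_X$ and all $m\Delta_j$ are Cartier, and consider
\[
p\colon Y=\operatorname{Proj}_X\operatorname{Sym}\Bigl(\bigoplus_j\mathcal{O}_X(m\Delta_j)\Bigr)\longrightarrow X .
\]
Let $\xi$ be the tautological divisor, let $T_j\sim\xi-mp^*\Delta_j$ be the coordinate hyperplanes, and put $T=\sum T_j$. Then $\bigcap T_j=\emptyset$ and $K_Y+T\sim p^*K_X$. Let $\Lambda\sim\xi$ be a general member of the linear system spanned by the divisors $T_j+mp^*\Delta_j$, and set
\[
\Gamma_\delta=\Bigl(1-\frac{\delta}{m}\Bigr)T+\frac1m\Lambda .
\]
For divisible $k$ we have $km(K_Y+\Gamma_\delta)\sim kmp^*K_X+k\xi-k\delta T$. Expanding sections as polynomials in the fiber coordinates gives
\begin{equation}\label{eqring}
p_*\mathcal{O}_Y\bigl(km(K_Y+\Gamma_\delta)\bigr)\simeq\bigoplus_{w\in\Sigma_\delta,\ kw\in\mathbb{Z}^{r+1}}\mathcal{O}_X\bigl(km(K_X+\Delta(w))\bigr),
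\end{equation}
compatibly with multiplication. We call $w$ the \emph{weight} of the corresponding summand.

\begin{lem}\label{lembundle}
If $F\geq0$ and all $(X,\Delta_j+F)$ are lc, then $(Y,\Gamma_0+p^*F)$ is lc. If all $(X,\Delta_j)$ are klt and $\delta>0$, then $(Y,\Gamma_\delta)$ is klt.
\end{lem}

\begin{proof}
Take $\delta=0$ in the first case and $F=0$ in the second. Put $\Theta_j=(1-\delta/m)T+p^*(\Delta_j+F)$. Locally over $X$, the pair $(Y,\Theta_j)$ is the product of $(X,\Delta_j+F)$ and a log smooth pair on $\mathbb{P}^r$. So it is lc in the first case and klt in the second.

Take a common log resolution of these pairs and of the linear system defining $\Lambda$. By Bertini's theorem, the free part of the pullback of $\Lambda$ is smooth and transversal to the other divisors involved. It has coefficient $1/m<1$. For any other prime divisor $P$ on the resolution, choose $j$ such that $T_j$ does not contain the center of $P$. As $\Lambda$ is general,
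\[
\mult_P\Lambda\leq\mult_P(T_j+mp^*\Delta_j)=m\mult_Pp^*\Delta_j .
\]
Hence $a(P,Y,\Gamma_\delta+p^*F)\geq a(P,Y,\Theta_j)$.
\end{proof}

\begin{lem}\label{lemgen}
Suppose that $R(Y/Z,K_Y+\Gamma_\delta)$ is finitely generated. Let $w\in\Sigma_\delta$, and let $w'\in\Sigma_\delta$ be rational and sufficiently close to $w$. Let $X\dashrightarrow X'$ be a birational contraction which is a good minimal model of $(X,\Delta(w'))$ over $Z$. Then it is a weak lc model of $(X,\Delta(w))$, and $K_{X'}+\Delta(w)$ is semi-ample over $Z$.
\end{lem}

\begin{proof}
Cover $Z$ by finitely many affine charts. Over each chart choose finitely many generators of positive degree of the ring given by \eqref{eqring}, each lying in a single summand. A generator $s$ of degree $k$ and weight $v$ defines, over its chart, an effective divisor
\[
D(s)=\frac{1}{km}\operatorname{div}(s)\sim_\Q K_X+\Delta(v).
\]
Only finitely many polytopes are spanned by weights of generators, and they are closed. So for $w'$ close to $w$, each of them that contains $w'$ also contains $w$.

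Let $x\in X'$, and work over a chart containing its image. The divisible multiples of $K_X+\Delta(w')$ have the same sections on $X$ and on $X'$, and they are free on $X'$. Hence some monomial in the generators has weight $w'$ and does not vanish at $x$. Therefore $w'$ lies in the convex hull $\Pi_x$ of the weights of those generators $s$ with $x\notin\Supp D(s)_{X'}$. Thus $\Pi=\bigcap_x\Pi_x$, which is a finite intersection, is a rational polytope containing $w$.

Let $v$ be a vertex of $\Pi$. For each $x\in X'$, a rational convex combination of the $D(s)$ gives, over the chosen chart, a divisor $D$ with
\[
0\leq D\sim_\Q K_X+\Delta(v),\qquad x\notin\Supp D_{X'} .
\]
So $K_{X'}+\Delta(v)$ is semi-ample over $Z$. For a prime divisor $P\subset X$, take $x$ in the center of $P$ on $X'$. Then
\[
a(P,X',\Delta(v))-a(P,X,\Delta(v))=\mult_PD-\mult_PD_{X'}=\mult_PD\geq0 .
\]
Both conclusions pass to convex combinations of the vertices, and so to $w$.
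\end{proof}

\begin{prop}\label{propreal}
\leavevmode
\begin{enumerate}
\item Theorem \ref{thmB} holds for klt pairs.
\item If Theorem \ref{thmB} holds for $\Q$-boundaries in all dimensions, then it holds for $\R$-boundaries.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lemprep} we may assume that $(X,\Delta)$ is prepared. Choose an effective Cartier divisor containing $X\setminus X_U$ and containing no lc center. For a small positive rational multiple $F$ of it, $(X,\Delta+F)$ is lc. Write $(K_X+\Delta)|_{X_U}=\sum b_lM_l$, where $b_l\geq0$ and the $M_l$ are Cartier divisors generated over $U$. For boundaries $\Theta$ supported on $\Supp\Delta$ and numbers $c_l\geq0$, the conditions
\[
(X,\Theta+F)\text{ is lc},\qquad (K_X+\Theta)|_{X_U}=\sum c_lM_l
\]
define a rational polyhedron containing $(\Delta,(b_l))$. Hence $\Delta=\sum_{j=0}^rw_j\Delta_j$ with $w_j>0$ and $\sum w_j=1$, where the $\Delta_j$ come from rational points of this polyhedron and are as close to $\Delta$ as we like. Then $(X,\Delta(v))$ is prepared for every $v\in\Sigma_0$, and it is klt if $(X,\Delta)$ is. Form the bundle $Y$.

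In case (1), take a rational $\delta$ with $0<\delta<\min w_j$. By Lemma \ref{lembundle} and Theorem \ref{thmfg}(1), the ring $R(Y/Z,K_Y+\Gamma_\delta)$ is finitely generated. By Theorem \ref{thmfg}, the pair $(X,\Delta(w'))$ has a good minimal model over $Z$ for every rational $w'\in\Sigma_\delta$.

In case (2), take $\delta=0$. Since $(Y,\Gamma_0+p^*F)$ is lc, no lc center of $(Y,\Gamma_0)$ lies in $\Supp p^*F$. So every lc center meets $Y_U$. For every $j$ we have
\[
m(K_Y+\Gamma_0)\sim T_j+mp^*(K_X+\Delta_j),
\]
and $\bigcap T_j=\emptyset$, so $K_Y+\Gamma_0$ is semi-ample over $U$. The rational case of Theorem \ref{thmB} now gives a good minimal model of $(Y,\Gamma_0)$ over $Z$. In particular $R(Y/Z,K_Y+\Gamma_0)$ is finitely generated. It also gives a good minimal model of $(X,\Delta(w'))$ for every rational $w'\in\Sigma_0$.

In both cases an MMP reaches a good minimal model of $(X,\Delta(w'))$. We conclude by Lemma \ref{lemgen} and \ref{models}.
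\end{proof}

\begin{lem}\label{lemizumi}
Let $\pi\colon X\to Z$ be a contraction with $\dim Z>0$, and let $H$ be an $\R$-Cartier divisor on $X$. Let $M_i\equiv_Zt_iH$ be effective $\R$-Cartier divisors, where $t_i\to0$. Suppose that a closed point $x\in X$ lies on none of the $M_i$. Then $\mult_PM_i\to0$ for every prime divisor $P$ meeting the fiber $\pi^{-1}(\pi(x))$.
\end{lem}

\begin{proof}
We may assume $n=\dim X\geq2$, since otherwise $\pi$ is an isomorphism. Take a projective resolution $g\colon X'\to X$ such that $g^{-1}(x)$ and $\Phi=(\pi g)^{-1}(\pi(x))$ have pure codimension one. Call a prime divisor $P\subset X'$ \emph{small} if $\mult_Pg^*M_i\to0$. The components of $g^{-1}(x)$ are small components of $\Phi$.

Let $S$ be a small component of $\Phi$, and let $N$ be an ample divisor on $X'$. Since $S$ is projective, we can define $\deg D=D\cdot S\cdot N^{n-2}$. A prime divisor $P\neq S$ has $\deg P\geq0$, with strict inequality if it meets $S$. In that case
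\[
t_i\deg g^*H=\deg g^*M_i\geq(\mult_Sg^*M_i)\deg S+(\mult_Pg^*M_i)\deg P
\]
shows that $P$ is small. As $\Phi$ is connected, all its components are small, and hence so is every prime divisor meeting $\Phi$.
\end{proof}

\section{Proof of main results and the corollary}\label{secproof}

\subsection{Proof of Theorem \ref{thmB}}\label{subsecB}
By Proposition \ref{propreal}(2) we may assume that $\Delta$ is a $\Q$-divisor. After a dlt blow-up, this case is \cite[Theorem 1.1]{hx}. We prove it by induction on $\dim X$, using the results of Section \ref{secring}. The case $\dim X=0$ is trivial.

\begin{proof}[Proof of Theorem \ref{thmB} for $\Q$-boundaries]
\leavevmode
\begin{step}[Reductions]\label{stepred}
By Lemma \ref{lemprep} we may assume that $(X,\Delta)$ is prepared. Put $L=K_X+\Delta$. By Theorem \ref{thmfg}(2), a good minimal model exists if and only if $R(X/Z,L)$ is finitely generated.

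For a log resolution $g\colon X'\to X$, write $K_{X'}+\Delta'=g^*L+F$, where $\Delta'$ and $F$ are effective without common components. The pair $(X',\Delta')$ has the same ring as $(X,\Delta)$, its lc centers map onto lc centers of $(X,\Delta)$, and over $U$ it has $(X,\Delta)$ as a weak lc model. So we may pass to $(X',\Delta')$ and prepare it again.

Before preparing it, we may also compactify $X'\to Z$ so that the closure of $\Supp\Delta'$ and the divisor at infinity together have simple normal crossings. The closure of $\Delta'$ then has no lc center at infinity. Thus we may assume that $Z$ is projective.

Consider an MMP with scaling over $Z$ starting from any prepared $\Q$-pair of dimension $\dim X$. Its steps are isomorphisms over $U$, and all the pairs in it are prepared. For a component $S$ of the reduced boundary of such a pair, $(S,\Delta_S)$ satisfies the hypothesis of Theorem \ref{thmB} by dlt adjunction. By induction it has a good minimal model over $Z$. Theorem \ref{thmterm}(3) and \ref{models} give the following.
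\begin{enumerate}
\item[(a)] If the MMP is infinite and $\lambda_i\to0$, then almost all steps are isomorphisms near the reduced boundary.
\item[(b)] If $K_S+\Delta_S$ is nef over $Z$, then it is semi-ample over $Z$.
\end{enumerate}
We denote by $X_U\to V$ the contraction over $U$ defined by $L$.
\end{step}

\begin{step}[The horizontal case]\label{stephor}
Suppose that a component $S$ of $\lfloor\Delta\rfloor$ dominates $V$. Run an MMP with scaling of an ample divisor $H$, and replace $X$ by a late model. By (a), all remaining steps are isomorphisms near $S$. Since the MMP ends or $\lambda_i\to0$, the divisor $L|_S$ is nef over $Z$. By (b) it is semi-ample over $Z$.

By flattening \cite{rg}, there are a projective birational morphism $f\colon X'\to X$ with $X'$ normal and an equidimensional contraction $\varphi\colon X'\to V'$ birational to $X_U\to V$, where $V'$ is smooth and projective over $Z$. The divisor $f^*L$ is $\Q$-linearly equivalent to a $\varphi$-vertical divisor, and every vertical prime divisor maps onto a prime divisor of $V'$. So we can write
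\[
f^*L\sim_\Q\varphi^*L'+E,
\]
where $E\geq0$ is vertical and, for each prime divisor $Q\subset V'$, some component of $\varphi^*Q$ is not in $\Supp E$. Then $\varphi_*\mathcal{O}_{X'}(kE)=\mathcal{O}_{V'}$ for divisible $k>0$. Hence $R(X/Z,L)$ and $R(V'/Z,L')$ have a common Veronese subring.

We claim that $\Supp E$ is disjoint from $S_{X'}$. Suppose that a component $P$ of $E$ meets $S_{X'}$. Apply Lemma \ref{lemavoid} at a point of $f(P\cap S_{X'})$. We get $t_i\to0$ and effective divisors $E_i\sim_{\R,Z}f^*(L+t_iH)$ that do not contain $P$. Put $Q=\varphi(P)$, and let $P_0$ be a component of $\varphi^*Q$ not in $\Supp E$. For the proof of the claim, shrink $V'$ around the generic point of $Q$ so that $E$ is supported on $\varphi^*Q$. Let $c_i$ be the least number such that
\[
M_i=E_i-E+c_i\varphi^*Q\equiv_{V'}t_if^*H
\]
is effective. The coefficient of $P$ shows that $c_i\geq c:=\mult_PE/\mult_P\varphi^*Q>0$. So $\mult_{P_0}M_i\geq c$. By minimality of $c_i$, after passing to a subsequence, one component of $\varphi^*Q$ occurs in none of the $M_i$. Let $x$ be a very general point of that component. Since $\varphi(P_0)=Q$, the divisor $P_0$ meets the fiber through $x$. This contradicts Lemma \ref{lemizumi} and proves the claim.

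By the claim, the pullback of $L'$ to $S_{X'}$ is $\Q$-linearly equivalent to the pullback of $L|_S$, so it is semi-ample over $Z$. Semi-ampleness descends along the surjection $S_{X'}\to V'$, by Stein factorization and taking norms. Thus $L'$ is semi-ample over $Z$, and $R(X/Z,L)$ is finitely generated.
\end{step}

\begin{step}[A decomposition in the vertical case]\label{stepGD}
From now on no component of $\lfloor\Delta\rfloor$ dominates $V$. Then $L\sim_{\Q,Z}M$ for some $M\geq0$ whose support contains $\lfloor\Delta\rfloor$. Indeed, over $U$ the divisor $L$ is pulled back from a relatively ample class on $V$. Pull back an effective representative containing the image of $\lfloor\Delta\rfloor$, extend the linear equivalence to $X$, and add the pullback of a large effective Cartier divisor containing $Z\setminus U$.

Pass to a log resolution of $(X,\Delta+M)$ as in Step \ref{stepred}. Write $g^*M+F=G+D$, where $G$ is the part supported on $\lfloor\Delta'\rfloor$. Then $(X',\Delta'+sD)$ is dlt for small $s>0$. The finitely many steps that prepare $(X',\Delta')$ are also $(K_{X'}+\Delta'+sD)$-negative for small $s$. So we may assume that $(X,\Delta)$ is prepared and that
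\[
L\sim_{\Q,Z}G+D,\qquad G,D\geq0,\qquad\Supp G=\lfloor\Delta\rfloor,\qquad(X,\Delta+s_0D)\text{ is dlt}
\]
for some rational $s_0>0$. Put $L_s=L+sD$. Then
\begin{equation}\label{eqklt}
L_s\sim_{\R,Z}(1+s)(K_X+\Theta_s),\qquad\text{where }\Theta_s=\Delta-\frac{s}{1+s}G .
\end{equation}
After decreasing $s_0$, the pair $(X,\Theta_s)$ is klt for $0<s\leq s_0$.
\end{step}

\begin{step}[Models for $L_s$ with $s>0$]\label{stepklt}
On $X_U$ we have $G+D\sim_{\Q,V}0$. So $G$ is vertical over $V$, and $K_X+\Theta_{s_0}$ is trivial over a dense open subset of $V$. By Proposition \ref{propreal}(1), applied to $X_U\to V$, an $L_{s_0}$-MMP over $V$ ends with a model on which $D$ is semi-ample over $V$. Its steps are $L_s$-negative for all $s>0$. On that model $L_s$ is semi-ample over $U$ for small $s>0$, since $L$ is pulled back from a divisor on $V$ that is ample over $U$. Now apply Proposition \ref{propreal}(1) to $(X,\Theta_s)$ over $Z$. For every small real $s>0$ we obtain an $L_s$-MMP
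\[
X\dashrightarrow X_s
\]
ending with a good minimal model of $(X,\Delta+sD)$ over $Z$.

This map contracts exactly the prime divisors in the stable base locus of $L_s$ over $Z$. These are among the components of $G+D$. For each component, the set of $s$ for which it is not in that locus is convex. Hence there is a small rational $a\in(0,s_0)$ such that the $X_s$ with $0<s\leq a$ are all isomorphic in codimension one.

We may take $a$ so small that the steps of $X\dashrightarrow X_a$ are $L$-trivial over $U$, by Lemma \ref{lemtriv} over $U$ with $N=L$ and $\Theta=\Delta+s_0D$. Then $L$ remains semi-ample over $U$ on $X_a$. The pair $(X_a,\Delta+aD)$ is $\Q$-factorial dlt, and so is $(X_a,\Delta)$. A divisor with discrepancy $-1$ for $(X_a,\Delta)$ has discrepancy $-1$ for $(X,\Delta+aD)$, and hence for $(X,\Delta)$ because $a<s_0$. Thus $(X_a,\Delta)$ is prepared.
\end{step}

\begin{step}[Passing to $s=0$]\label{stepscale}
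We construct an $L$-MMP over $Z$ with scaling of $D$, starting from $X_a$. For $0<s\leq a$, the stable base locus of $L_s$ on $X_a$ contains no divisor. So every step will be a flip, and $X_s$ will be a good minimal model for $L_s$ on every model at which the scaling number is at least $s$.

Suppose that we have reached a model with scaling number $\mu>0$. It is rational by \ref{scaling}. For small $\epsilon>0$, an $L_{(1-\epsilon)\mu}$-MMP with scaling of an ample divisor terminates. By Lemma \ref{lemtriv} with $N=L_\mu$ and $\Theta=\Delta$, its steps are $L_\mu$-trivial and $L$-negative. So they are steps of an $L$-MMP with scaling of $D$, and after them the scaling number is less than $\mu$. We repeat this as long as the scaling number is positive.

If the resulting MMP is infinite, then $\lambda_i\to0$ by Theorem \ref{thmterm}(2). But each contracted ray is $L$-negative and $D$-positive, hence $G$-negative. So every flipping locus lies in $\lfloor\Delta\rfloor$, contrary to (a).

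The MMP therefore ends with a prepared pair $(X'',\Delta)$ on which $L_s$ is nef over $Z$ for all small $s\geq0$. For small $s>0$, the varieties $X''$ and $X_s$ are isomorphic in codimension one, and the two nef divisors $L_s$ agree on a common resolution. So $L_s$ is semi-ample over $Z$ on $X''$, and $X''$ is a weak lc model of $(X,\Delta+sD)$. Letting $s\to0$ in the inequalities of discrepancies, we see that $X''$ is a weak lc model of $(X,\Delta)$. Finally, by (b) and \eqref{eqklt}, Theorem \ref{thmsa} shows that $L$ is semi-ample over $Z$ on $X''$.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{subsecA}
The log canonicity of $(X,B+A)$ is used only through two consequences: $(X,B)$ is lc, and $\Supp A$ contains no lc center of $(X,B)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Take the Stein factorization and a dlt blow-up of $(X,B)$, and pull back $A$. We may then assume that $\pi$ is a contraction and that $(X,B)$ is $\Q$-factorial dlt. We may also assume $A\neq0$. Since $-A\sim_{\R,Z}K_X+B$ is pseudo-effective over $Z$, the divisor $A$ is vertical. So $\dim Z>0$, the open set
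\[
U=Z\setminus\pi(\Supp A)
\]
is nonempty, and $K_X+B$ is $\R$-linearly trivial over $U$.

Run a $(K_X+B)$-MMP over $Z$ with scaling of an ample divisor $H$. Discrepancies strictly increase over the locus where a step is not an isomorphism \cite[Lemma 3.38]{km}. Hence the lc centers after a step are the transforms of those lc centers at whose generic points the step is an isomorphism. There are finitely many lc centers. So for some $j$, every lc center of $(X^j,B)$ is the transform of an lc center $W\subset X$ at whose generic point \emph{all} the steps are isomorphisms.

Fix such a $W$. Lemma \ref{lemavoid} gives $t_i\to0$ and effective divisors $E_i\sim_{\R,Z}-A+t_iH$ on $X$ that do not contain $W$. Then
\[
M_i=A+E_i\equiv_Zt_iH,
\]
and a very general closed point $x\in W$ lies on none of the $M_i$. Since $M_i\geq A$, Lemma \ref{lemizumi} shows that no component of $A$ meets the fiber through $x$. That is, $\pi(x)\in U$.

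Thus every lc center of $(X^j,B)$ meets $X^j_U$, and $K_{X^j}+B$ is $\R$-linearly trivial over $U$. By Theorem \ref{thmB}, the pair $(X^j,B)$ has a good minimal model over $Z$. By \ref{models}, so does $(X,B)$.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary \ref{corC}]
The divisor $A|_{X_U}$ is $\R$-Cartier, being a difference of two log canonical divisors. Theorem \ref{thmA} gives a good minimal model of $(X_U,B|_{X_U})$ over $U$. Now apply Theorem \ref{thmB}.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[B]{bir} C.~Birkar, Existence of log canonical flips and a special LMMP, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[BCHM]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BFJ]{bfj} S.~Boucksom, C.~Favre, M.~Jonsson, A refinement of Izumi's theorem, arXiv:1209.4104.

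\bibitem[CL]{cl} A.~Corti, V.~Lazi\'c, New outlook on the minimal model program, II, Math. Ann. \textbf{356} (2013), 617--633.

\bibitem[DHP]{dhp} J.-P.~Demailly, C.~D.~Hacon, M.~P\u{a}un, Extension theorems, non-vanishing and the existence of good minimal models, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[ELMNP]{elmnp} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye, M.~Popa, Asymptotic invariants of base loci, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[F]{fuj} O.~Fujino, Special termination and reduction to pl flips, in \emph{Flips for 3-folds and 4-folds}, Oxford Univ. Press, 2007, 63--75.

\bibitem[FG]{fg} O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[FM]{fm} O.~Fujino, S.~Mori, A canonical bundle formula, J. Differential Geom. \textbf{56} (2000), 167--188.

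\bibitem[HX]{hx} C.~D.~Hacon, C.~Xu, Existence of log canonical closures, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Ha]{has} K.~Hashizume, Remarks on special kinds of the relative log minimal model program, arXiv:1704.01115. Numbering refers to the version of April 2017.

\bibitem[Hu]{hu} Z.~Hu, Log canonical pairs with boundaries containing ample divisors, arXiv:1712.07219.

\bibitem[HJL]{hjl} Z.~Hu, Y.~Ji, K.~Liu, Log abundance via pluricanonical nonvanishing, arXiv:2612.25116.

\bibitem[HL]{hl} Z.~Hu, K.~Liu, Good minimal models and termination with scaling for compact K\"ahler pairs, arXiv:2611.41013.

\bibitem[I]{izumi} S.~Izumi, A measure of integrity for local analytic algebras, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.

\bibitem[KM]{km} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[RG]{rg} M.~Raynaud, L.~Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. \textbf{13} (1971), 1--89.

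\end{thebibliography}

\end{document}
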